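\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dimaff}{dim_{\mathsf{aff}}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}

\title[Approximating the affinity dimension: a short proof]{A short proof of
Morris's theorem on fast approximation of the affinity dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2018 I.~D.~Morris showed that the affinity dimension of a dominated affine
iterated function system can be recovered, with an error which is
super-exponentially small in $n$, from the eigenvalues of the products of at
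most $n$ of its linear parts. In this article we give a short proof of that
theorem with the same hypotheses, conclusions and exponent. The proof uses no
projective metric, no uniform contraction estimate and no theorem of
Kre\u{\i}n--Rutman type. Beyond basic complex and functional analysis it relies
only on the finite-dimensional Perron--Frobenius theorem and the textbook
properties of Fredholm determinants.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and context}

Let $T_ix=A_ix+v_i$, where $1\le i\le N$, be affine contractions of $\R^d$. In
\cite{Fa88} K.~Falconer attached to the matrices $A_1,\ldots,A_N$ a number which
bounds the dimension of the attractor of $(T_1,\ldots,T_N)$ from above and is in
many cases equal to it. To define this number, write
$\sigma_1(A)\ge\cdots\ge\sigma_d(A)$ for the singular values of $A\in M_d(\R)$
and put
\[\varphi^s(A):=\sigma_1(A)\cdots\sigma_k(A)\,\sigma_{k+1}(A)^{s-k}\]
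when $s\in[k,k+1]$ for an integer $0\le k<d$, and $\varphi^s(A):=|\det A|^{s/d}$
when $s\ge d$. For a word $\iii=(i_1,\ldots,i_n)\in\{1,\ldots,N\}^n$ write
$|\iii|:=n$ and $A_\iii:=A_{i_n}\cdots A_{i_1}$, and let
$Z_n(s):=\sum_{|\iii|=n}\varphi^s(A_\iii)$. The \emph{affinity dimension} is
\[\dimaff(A_1,\ldots,A_N):=\inf\Big\{s>0\colon\sum_{n=1}^\infty Z_n(s)<\infty\Big\}.\]
The sequence $Z_n(s)$ is submultiplicative, so we may also define the
\emph{pressure}
\begin{equation}\label{eq:pressure}
P(s):=\lim_{n\to\infty}\frac1n\log Z_n(s)=\inf_{n\ge1}\frac1n\log Z_n(s).
\end{equation}

These definitions are poorly suited to computation. M.~Pollicott and P.~Vytnova
\cite{PoVy15} used the dynamical determinants of D.~Ruelle \cite{Ru76} to obtain
rapidly convergent approximations to the affinity dimension for a class of
positive $2\times2$ matrices, and I.~D.~Morris \cite{Mo22} extended their result
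to all dimensions under a domination hypothesis. Morris's proof is long. The
subsequent articles \cite{Mo19,Pi21} quote its technical results, and we know of
no other proof. Our purpose here is to supply a short one.

\subsection{Exterior powers and multicones}

We write $A^{\wedge k}$ for the map induced by $A$ on the
$\binom dk$-dimensional Euclidean space $\wedge^k\R^d$, with $A^{\wedge0}$ the
identity on $\R$. Its operator norm is $\sigma_1(A)\cdots\sigma_k(A)$, and hence
\begin{equation}\label{eq:svf}
\varphi^s(A)=\big\|A^{\wedge k}\big\|^{k+1-s}\big\|A^{\wedge(k+1)}\big\|^{s-k}
\qquad(k\le s\le k+1).
\end{equation}
The following notion is taken from \cite{Mo22}.

\begin{definition}\label{de:mc}
A tuple $(B_1,\ldots,B_N)\in M_q(\R)^N$ is \emph{multipositive} if there are
closed convex cones $\K_1,\ldots,\K_m\subset\R^q$ with nonempty interior, any two
of which meet only at $0$, and a unit vector $w\in\R^q$, such that:
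\begin{enumerate}[(i)]
\item $\langle u,w\rangle>0$ for every nonzero $u\in\K_1\cup\cdots\cup\K_m$;
\item for each $i$ and $j$ there is an index $j'$ with
$B_i(\K_j\setminus\{0\})\subset\Int\K_{j'}\cup(-\Int\K_{j'})$.
\end{enumerate}
We call $(A_1,\ldots,A_N)$ \emph{$k$-multipositive} if
$(A_1^{\wedge k},\ldots,A_N^{\wedge k})$ is multipositive.
\end{definition}

For invertible matrices $k$-multipositivity is equivalent to $k$-domination (see
\cite{BoGo09} and \cite[\S1.3]{Mo22}). We will not need this fact, and our
matrices are not assumed to be invertible.

\subsection{The main theorem}

For $B\in M_q(\R)$ let $\lambda_1(B),\ldots,\lambda_q(B)$ be the eigenvalues in
order of decreasing modulus, $\rho(B)$ the spectral radius and
$p_B(x):=\det(xI-B)$ the characteristic polynomial. When $\lambda_1(B)$ is
nonzero and exceeds $\lambda_2(B),\ldots,\lambda_q(B)$ in modulus we put
\[\chi(B):=\frac{\lambda_1(B)^{q-1}}{p_B'(\lambda_1(B))}
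=\prod_{j=2}^q\left(1-\frac{\lambda_j(B)}{\lambda_1(B)}\right)^{-1}\in\R.\]
Lemma \ref{le:fix} will show that this applies to every product of matrices from
a multipositive tuple. The result which we prove is \cite[Theorem 2]{Mo22}:

\begin{theorem}[Morris]\label{th:main}
Let $d,N\ge2$ and $0\le k<d$, and let $(A_1,\ldots,A_N)\in M_d(\R)^N$ be
$k$-multipositive and $(k+1)$-multipositive. Put
\[D:=\binom{d+1}{k+1}-2\ge1,\qquad\alpha:=1+\frac1D.\]
For $n\ge1$ and $s\in\C$ let
\[t_n(s):=\sum_{|\iii|=n}\chi\big(A_\iii^{\wedge k}\big)\,
\chi\big(A_\iii^{\wedge(k+1)}\big)\,\rho\big(A_\iii^{\wedge k}\big)^{k+1-s}
\rho\big(A_\iii^{\wedge(k+1)}\big)^{s-k},\]
and define functions $a_n$ of $s$ by $a_0:=1$ and
\begin{equation}\label{eq:an}
a_n:=\frac{(-1)^n}{n!}\det\begin{pmatrix}
t_1&n-1&0&\cdots&0\\
t_2&t_1&n-2&\cdots&0\\
\vdots&\vdots&\ddots&\ddots&\vdots\\
t_{n-1}&t_{n-2}&\cdots&t_1&1\\
t_n&t_{n-1}&\cdots&t_2&t_1
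\end{pmatrix}.
\end{equation}
\begin{enumerate}[(i)]
\item There are $n_0,K,\gamma>0$ such that for all $n\ge n_0$ and
$s\in[k,k+1]$ the polynomial $\sum_{j=0}^na_j(s)x^j$ has a smallest positive
root $r_n(s)$, and
\[\left|e^{P(s)}-\frac1{r_n(s)}\right|\le K\exp(-\gamma n^\alpha).\]
\item Suppose also that every $A_i$ is a strict contraction for some common norm
on $\R^d$, and that $\dimaff(A_1,\ldots,A_N)\in(k,k+1)$. Then there are
$K',\gamma'>0$ such that for all large $n$ the function $1/r_n$ is strictly
decreasing and convex on $[k,k+1]$, the equation $r_n(s)=1$ has exactly one
solution $s_n\in[k,k+1]$, and
\[\left|\dimaff(A_1,\ldots,A_N)-s_n\right|\le K'\exp(-\gamma'n^\alpha).\]
\end{enumerate}
\end{theorem}

\section{Overview of the method and statement of the technical theorem}

Theorem \ref{th:main} will follow by calculus from two facts about the series
\[\Delta(s,x):=\sum_{n=0}^\infty a_n(s)x^n.\]

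\begin{theorem}\label{th:tech}
Let $(A_1,\ldots,A_N)$ be $k$- and $(k+1)$-multipositive, with notation as in
Theorem \ref{th:main}.
\begin{enumerate}[(i)]
\item There is $\gamma_0>0$ such that $a_n(s)=O(\exp(-\gamma_0n^\alpha))$
uniformly for $s$ in any bounded subset of $\C$. In particular $\Delta$ is
holomorphic on $\C^2$.
\item The pressure is finite, continuous and convex on $[k,k+1]$. For each $s$
in this interval $\Delta(s,\cdot)$ has a simple zero at $e^{-P(s)}$ and no zero
of smaller modulus.
\end{enumerate}
\end{theorem}

As in \cite{PoVy15,Mo22} we identify $\Delta(s,\cdot)$ with the Fredholm
determinant of a transfer operator on a space of holomorphic functions, and the
formula for the operator is that of \cite{Mo22}. The analysis in \cite{Mo22} is
built on uniform contraction of the projective action. We never establish such
contraction: we use only that the maps send their domain into a compact subset
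of itself, and that each \emph{single} map has an attracting fixed point. The
resulting proof differs from that of \cite{Mo22} at each of its four stages.

\emph{The domain.} In \cite{Mo22} an invariant complex domain is constructed
from Birkhoff's contraction theorem, a combinatorial lemma on multicones,
derivative estimates and an adapted metric. We take instead the projective
images of the sets $\Int\K_j+\im\Int\K_j$, whose invariance is read off from the
identity $B(u+\im v)=Bu+\im Bv$. These domains are not new. They are sections of
the complexified cones of H.~H.~Rugh \cite{Ru10}, and are known in complex
geometry as L.~Lempert's elliptic tubes (see \cite{AlSa10}). Morris mentions them
in \cite[\S3]{Mo22} as a more laborious alternative passing through the theory
of complex gauges, and they appear, together with an exponential contraction
estimate, in the earlier form of his results quoted in \cite[\S2]{Pi21}. Our
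observation is that neither the gauges nor that estimate are required.

\emph{Coefficients and traces.} Here \cite{Mo22} quotes the singular value
bounds of O.~Bandtlow and O.~Jenkinson \cite{BaJe08a} and a trace formula from
the line of work \cite{Ru76,Ma80,Fr86,BaJe08b}. We prove what is needed of both
by one device, an orthonormal basis arranged by order of vanishing. Vanishing at
a finite net of points gives the decay, and vanishing at a fixed point gives the
trace. The use of a finite cover by balls follows \cite{BaJe08a}, and filtering
by order of vanishing at the fixed point is the classical way of finding the
eigenvalues of a composition operator (compare \cite{Ma80}).

\emph{The leading zero.} In \cite{Mo22} simplicity is obtained from a theorem of
Krasnoselski\u{\i}, applied modulo the functions which vanish on a limit set. We
use the familiar maximum principle for Markov operators along one orbit of one
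map. No limit set or quotient space appears.

\emph{The roots.} Theorem \ref{th:main} concerns only positive roots, so we
locate them with the intermediate value theorem in place of Rouch\'e's theorem.
For this reason we do not need to exclude other zeros of modulus $e^{-P(s)}$, as
is done in \cite{Mo22}.

The domains are treated in \S\ref{se:domains} and the two uses of orders of
vanishing in \S\ref{se:prelims}. We prove Theorem \ref{th:tech} in
\S\ref{se:tech} and deduce Theorem \ref{th:main} in \S\ref{se:main}. No result of
\cite{Mo22} is assumed.

\section{Complex domains attached to a multicone}\label{se:domains}

Let $(B_1,\ldots,B_N)$, $\K_1,\ldots,\K_m$ and $w$ be as in Definition
\ref{de:mc}, and let $\mathcal S$ be the set of nonempty products of the $B_i$.
Let $\ell\colon\C^q\to\C$ be the complex-linear extension of
$\langle\cdot,w\rangle$, let $H:=\{z\in\C^q\colon\ell(z)=1\}$, and write
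$\pi(z):=z/\ell(z)$ when $\ell(z)\ne0$. Define
\[\Omega_j:=\pi(\Int\K_j+\im\Int\K_j),\qquad\Omega:=\bigcup_{j=1}^m\Omega_j,
\qquad X:=\Omega\cap\R^q.\]
The case $q=1$ is allowed; then $H=\Omega=X$ is a single point.

Each set $\K_j\setminus\{0\}$ is convex, hence connected, so its image under
$B_i$ lies in just one of the disjoint open sets $\pm\Int\K_{j'}$. By induction,
for every $B\in\mathcal S$ and every $j$ there are an index $j'$ and a sign with
\begin{equation}\label{eq:sign}
\pm B(\K_j\setminus\{0\})\subset\Int\K_{j'}.
\end{equation}
In particular $B\neq0$.

\begin{lemma}\label{le:domain}
The set $\Omega$ has the following properties.
\begin{enumerate}[(i)]
\item It is bounded and open in $H$. Its connected components are
$\Omega_1,\ldots,\Omega_m$, and each of them meets $X$.
\item There is a compact set $Q\subset\Omega$ such that $\phi_B(z):=\pi(Bz)$
defines a holomorphic map $\Omega\to Q$ for every $B\in\mathcal S$.
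\item There is $C\ge1$ such that
$C^{-1}\|B\|\le|\Re\,\ell(Bz)|\le|\ell(Bz)|\le C\|B\|$ for all $B\in\mathcal S$
and $z\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functional $\ell$ does not vanish on $(\K_j+\im\K_j)\setminus\{0\}$. The
set
\[F:=\bigcup_{j=1}^m\pi\big((\K_j+\im\K_j)\setminus\{0\}\big)\supseteq\Omega\]
is therefore compact, being the image of a closed set of unit vectors. The set
$U:=\Int\K_j+\im\Int\K_j$ is convex and open, so
$\Omega_j=\pi(U)=H\cap\bigcup_{\lambda\in\C\setminus\{0\}}\lambda U$ is connected
and open in $H$. It contains $H\cap\Int\K_j$, since $x=\pi(x+\im x)$ for every
$x$ in that set. For $u,v\in\Int\K_j$ we have
\[\Re\,\pi(u+\im v)=\frac{\ell(u)u+\ell(v)v}{\ell(u)^2+\ell(v)^2}\in H\cap\Int\K_j.\]
Hence the $\Omega_j$ are disjoint, $X=H\cap\bigcup_j\Int\K_j$, and $\Re z\in X$
for all $z\in\Omega$.

(ii) Let $z=\pi(u+\im v)$, where $u,v\in\K_j$ are not both zero. By
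\eqref{eq:sign} we have $\ell(Bz)\ne0$, and $\phi_B(z)=\pi(Bu+\im Bv)$. This point
lies in $\Omega_{j'}$ if $u$ and $v$ are both nonzero, and in
$H\cap\Int\K_{j'}\subset\Omega_{j'}$ otherwise. Thus $\phi_B$ maps $F$
continuously into $\Omega$. Since $\phi_{B'B}=\phi_{B'}\circ\phi_B$ we may take
$Q:=\bigcup_{i=1}^N\phi_{B_i}(F)$.

(iii) The upper bound holds with the constant $R:=\max_{z\in F}\|z\|$. Note also
that $\|u\|\le R\,\ell(u)$ for all $u\in\bigcup_j\K_j$. Since
$\Re\,\ell(Bz)=\ell(B\,\Re z)$, it suffices to prove the lower bound at a point
$x\in X$. Choose $\varepsilon>0$ so that the closed $\varepsilon$-ball in $\R^q$
about each point of the compact set $Q\cap\R^q\subset\bigcup_j\Int\K_j$ lies in
one of the cones. Write $B=B'B_i$ with $B'\in\mathcal S\cup\{I\}$, and let
$y:=\phi_{B_i}(x)\in Q\cap\R^q$. If $v\in\R^q$ has norm $\varepsilon$ then
$B'(y+v)$ and $B'(y-v)$ lie in a common cone $\K_{j'}$ or $-\K_{j'}$, so
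\[2\|B'v\|\le\|B'(y+v)\|+\|B'(y-v)\|\le2R\,|\ell(B'y)|.\]
Consequently
\[|\ell(Bx)|=|\ell(B_ix)|\,|\ell(B'y)|\ge|\ell(B_ix)|\,\frac\varepsilon R\|B'\|
\ge\frac{\varepsilon\,|\ell(B_ix)|}{R\,\|B_i\|}\,\|B\|,\]
and each of the $N$ functions $z\mapsto|\ell(B_iz)|$ has a positive minimum on
$F$.
\end{proof}

For $B\in\mathcal S$ and $z\in\Omega$ let $\tau_B(z)$ be the principal logarithm
of whichever of $\pm\ell(Bz)$ has positive real part. By (iii), $\tau_B$ is a
bounded holomorphic function on $\Omega$, and on $X$ it equals
$\log|\ell(B\,\cdot\,)|$. The identity
\begin{equation}\label{eq:cocycle}
\tau_{B'B}=\tau_{B'}\circ\phi_B+\tau_B
\end{equation}
is clear on $X$. It holds on all of $\Omega$, because by (i) a holomorphic
function which vanishes on $X$ is identically zero.

We next use the Perron--Frobenius theorem in the following form
\cite[Theorem 1.3.26]{BePl94}. Let $\K\subset\R^q$ be a closed convex cone with
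nonempty interior and $\K\cap-\K=\{0\}$. If $B(\K\setminus\{0\})\subset\Int\K$,
then $\rho(B)$ is a positive, algebraically simple eigenvalue of $B$ with an
eigenvector in $\Int\K$, and all other eigenvalues have smaller modulus.

\begin{lemma}\label{le:fix}
Let $B\in\mathcal S$. Then $\lambda_1(B)$ is real and nonzero, exceeds
$\lambda_2(B),\ldots,\lambda_q(B)$ in modulus, and has an eigenvector $x_B\in X$.
This point is fixed by $\phi_B$, and $\phi_B^n(z)\to x_B$ for every $z\in\Omega$.
We have $\tau_B(x_B)=\log\rho(B)$, and the eigenvalues of the derivative
$\phi_B'(x_B)$ are $\lambda_j(B)/\lambda_1(B)$ for $2\le j\le q$.
\end{lemma}

\begin{proof}
The map $j\mapsto j'$ in \eqref{eq:sign} has a periodic point $j$, say of period
$p$, and then $B^{2p}(\K_j\setminus\{0\})\subset\Int\K_j$. Let
$x_B\in H\cap\Int\K_j$ be the Perron--Frobenius eigenvector of $B^{2p}$. The line
which it spans is preserved by $B$, and the eigenvalues of $B^{2p}$ are the
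$2p$-th powers of those of $B$. This gives the first assertion. Writing
$\lambda:=\lambda_1(B)$, it follows that $\phi_B(x_B)=x_B$ and
$\ell(Bx_B)=\lambda$.

For $z\in\Omega$ the sequence $\lambda^{-n}B^nz$ converges to a multiple of
$x_B$. That multiple is nonzero, since
$|\ell(B^nz)|\ge C^{-1}\|B^n\|\ge C^{-1}|\lambda|^n$ by Lemma
\ref{le:domain}(iii). Hence $\phi_B^n(z)\to x_B$. Finally,
$\phi_B'(x_B)v=\lambda^{-1}(Bv-\ell(Bv)x_B)$ for $v\in\ker\ell$. Under the
isomorphism $\ker\ell\cong\C^q/\C x_B$ this is the map induced by
$\lambda^{-1}B$, which has the stated eigenvalues.
\end{proof}

\section{Operator-theoretic preliminaries}\label{se:prelims}

\subsection{Fredholm determinants}

We use the following standard facts about a trace-class operator $L$ on a
separable complex Hilbert space; see \cite[\S3]{Si79} and, for (c),
\cite[Theorem 6.8]{Si77}.
\begin{enumerate}[(a)]
\item The series $\tr L=\sum_j\langle Le_j,e_j\rangle$ converges absolutely and
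has the same sum for every orthonormal basis $(e_j)$.
\item The function $\det(I-xL):=\sum_{n\ge0}(-x)^n\tr L^{\wedge n}$ is entire.
Its zeros are the reciprocals of the nonzero eigenvalues of $L$, with orders
equal to the algebraic multiplicities.
\item The coefficient of $x^n$ in $\det(I-xL)$ is given by \eqref{eq:an} with
$\tr L^j$ in place of $t_j$.
\end{enumerate}
If $L$ is bounded and $\sum_j\|Le_j\|<\infty$ for some orthonormal basis, then
$L=\sum_j\langle\cdot,e_j\rangle Le_j$ is trace-class. Computing
$\tr L^{\wedge n}$ in the basis $e_{j_1}\wedge\cdots\wedge e_{j_n}$ and using
Hadamard's inequality $\|f_1\wedge\cdots\wedge f_n\|\le\|f_1\|\cdots\|f_n\|$, we
obtain
\begin{equation}\label{eq:hadamard}
|\tr L^{\wedge n}|\le\sum_{j_1<\cdots<j_n}\|Le_{j_1}\|\cdots\|Le_{j_n}\|.
\end{equation}

\subsection{Orders of vanishing in Bergman spaces}

In this subsection $\Omega\subset\C^D$ is any nonempty bounded open set with
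finitely many connected components, $D\geq1$, and $Q\subset\Omega$ is nonempty
and compact. The Bergman space $\mathcal A^2(\Omega)$ is the closed subspace of
$L^2(\Omega)$ formed by the holomorphic functions. By the mean value property
$\sup_Q|f|\le C_Q\|f\|$ for all $f\in\mathcal A^2(\Omega)$, and likewise for every
other compact subset of $\Omega$. In particular the Taylor coefficients of $f$ at
any point are continuous linear functionals of $f$. We say that $f$
\emph{vanishes to order $n$} at a point if its Taylor coefficients of degree less
than $n$ are all zero there.

\begin{lemma}\label{le:basis}
There are $C,c>0$ and an orthonormal basis $(e_j)_{j\ge1}$ of
$\mathcal A^2(\Omega)$ such that $\sup_Q|e_j|\le C\exp(-2cj^{1/D})$ for all $j$.
\end{lemma}

\begin{proof}
We may enlarge $Q$ so that it meets every component of $\Omega$. Choose $r>0$
such that the closed $2r$-neighbourhood $Q'$ of $Q$ lies in $\Omega$, and cover
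$Q$ by balls of radius $r$ with centres $z_1,\ldots,z_M\in Q$. Let
$V_n\subset\mathcal A^2(\Omega)$ be the closed subspace of functions which vanish
to order $n$ at all $M$ centres. Its codimension is at most $Mn^D$, and
$\bigcap_nV_n=\{0\}$ because every component contains a centre. The Schwarz
lemma, applied on complex lines through the centres, gives
\[\sup_Q|f|\le2^{-n}\sup_{Q'}|f|\le2^{-n}C_{Q'}\|f\|\qquad(f\in V_n).\]
Form $(e_j)$ by listing orthonormal bases of $V_0\ominus V_1$,
$V_1\ominus V_2,\ldots$ in turn. Then $e_j\in V_n$ whenever $j>Mn^D$, and taking
$n=\lceil(j/M)^{1/D}\rceil-1$ proves the lemma.
\end{proof}

Let $\phi\colon\Omega\to Q$ be holomorphic, let $\psi\colon\Omega\to\C$ be
bounded and holomorphic, and put $Wf:=\psi\cdot(f\circ\phi)$. Then
\begin{equation}\label{eq:W}
\|Wf\|\le\vol(\Omega)^{1/2}\,\sup_\Omega|\psi|\,\sup_Q|f|.
\end{equation}
Thus $W$ is a bounded operator on $\mathcal A^2(\Omega)$, and by Lemma
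\ref{le:basis} it is trace-class.

\begin{lemma}\label{le:trace}
Suppose that every orbit of $\phi$ converges to a fixed point $z_0\in\Omega$, and
that the eigenvalues $\mu_1,\ldots,\mu_D$ of $\phi'(z_0)$ have modulus less than
$1$. Then $\tr W=\psi(z_0)\prod_{j=1}^D(1-\mu_j)^{-1}$.
\end{lemma}

\begin{proof}
The space $\mathcal A^2(\Omega)$ is the orthogonal sum of the spaces
$\mathcal A^2(U)$ over the components $U$ of $\Omega$, and $\phi$ maps each
component into a single component. If $z_0\notin U$ then orbits leave $U$, so
$\phi(U)\cap U=\emptyset$ and $\langle Wf,f\rangle=0$ for all
$f\in\mathcal A^2(U)$. Only the component containing $z_0$ contributes to the
trace, and we may therefore assume that $\Omega$ is connected.

Now let $V_n$ be the space of functions in $\mathcal A^2(\Omega)$ which vanish to
order $n$ at $z_0$. These spaces are $W$-invariant and have trivial intersection.
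Computing in orthonormal bases of the spaces $V_n\ominus V_{n+1}$, we see that
$\tr W$ is the sum of the traces of the maps induced by $W$ on the quotients
$V_n/V_{n+1}$. Since $\mathcal A^2(\Omega)$ contains the polynomials, the Taylor
term of degree $n$ identifies $V_n/V_{n+1}$ with the space of homogeneous
polynomials of degree $n$, and the induced map is
$g\mapsto\psi(z_0)\,g\circ\phi'(z_0)$. In coordinates which make $\phi'(z_0)$
triangular, this map is triangular on the lexicographically ordered monomials,
with diagonal entries $\psi(z_0)\mu_1^{n_1}\cdots\mu_D^{n_D}$ where
$n_1+\cdots+n_D=n$. Summing over all $n_1,\ldots,n_D\ge0$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{th:tech}}\label{se:tech}

\subsection{The operator and its determinant}

Apply \S\ref{se:domains} to each of the tuples $(A_i^{\wedge k})_{i=1}^N$ and
$(A_i^{\wedge(k+1)})_{i=1}^N$. From now on $\Omega$, $Q$ and $X$ denote the
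Cartesian products of the two sets of the same name so obtained. Since
$\binom dk-1+\binom d{k+1}-1=D$, a real affine choice of coordinates makes
$\Omega$ a bounded open subset of $\C^D$ with finitely many components, each of
which meets $X=\Omega\cap\R^D$. For a word $\iii$, a point $z=(z_1,z_2)\in\Omega$
and $s\in\C$ put
\begin{align*}
\phi_\iii(z)&:=\Big(\phi_{A_\iii^{\wedge k}}(z_1),\,
\phi_{A_\iii^{\wedge(k+1)}}(z_2)\Big)\in Q,\\
\psi_{\iii,s}(z)&:=\exp\Big((k+1-s)\,\tau_{A_\iii^{\wedge k}}(z_1)
+(s-k)\,\tau_{A_\iii^{\wedge(k+1)}}(z_2)\Big).
\end{align*}
Define a trace-class operator on $\mathcal A^2(\Omega)$ by
$\mathscr L_sf:=\sum_{i=1}^N\psi_{i,s}\cdot(f\circ\phi_i)$. By
\eqref{eq:cocycle},
\begin{equation}\label{eq:powers}
\mathscr L_s^nf=\sum_{|\iii|=n}\psi_{\iii,s}\cdot(f\circ\phi_\iii).
\end{equation}
Lemma \ref{le:fix}, used in each factor, shows that Lemma \ref{le:trace} applies
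to every summand, and that the trace of the summand indexed by $\iii$ is the term
of $t_n(s)$ indexed by $\iii$. Hence $\tr\mathscr L_s^n=t_n(s)$, and by fact (c)
\[a_n(s)=(-1)^n\tr\mathscr L_s^{\wedge n},\qquad\Delta(s,x)=\det(I-x\mathscr L_s).\]

Let $(e_j)$ and $c$ be given by Lemma \ref{le:basis} and let $S\subset\C$ be
bounded. The weights $\psi_{1,s},\ldots,\psi_{N,s}$ are bounded uniformly in
$s\in S$, so \eqref{eq:W} gives $\|\mathscr L_se_j\|\le C_S\exp(-2cj^{1/D})$ for
$s\in S$. If $j_1<\cdots<j_n$ then
$\sum_{p=1}^nj_p^{1/D}\ge\sum_{p=1}^np^{1/D}\ge n^\alpha/\alpha$. By
\eqref{eq:hadamard}, therefore,
\[|a_n(s)|\le e^{-cn^\alpha/\alpha}\sum_{j_1<\cdots<j_n}\prod_{p=1}^nC_Se^{-cj_p^{1/D}}
\le e^{-cn^\alpha/\alpha}\prod_{j=1}^\infty\Big(1+C_Se^{-cj^{1/D}}\Big).\]
The infinite product converges and each $a_n$ is entire, so (i) is proved.

\subsection{The pressure}

Let $s\in[k,k+1]$. Each $\phi_\iii$ preserves $X$ and each $\psi_{\iii,s}$ is
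positive on $X$. By \eqref{eq:svf} and Lemma \ref{le:domain}(iii) there is a
constant $C$, independent of $s$ and $\iii$, such that
\begin{equation}\label{eq:weights}
C^{-1}\varphi^s(A_\iii)\le|\psi_{\iii,s}|\le C\varphi^s(A_\iii)\quad\text{on }\Omega.
\end{equation}
The numbers $m_n:=\inf_X\mathscr L_s^n1$ thus satisfy
$0<C^{-1}Z_n(s)\le m_n\le CZ_n(s)$, and $m_{n+p}\ge m_nm_p$ by positivity. Hence
$m_n\le\lim_{p\to\infty}m_{np}^{1/p}=e^{nP(s)}$. Together with
\eqref{eq:pressure} this shows that $P(s)$ is finite and that
\begin{equation}\label{eq:Z}
e^{nP(s)}\le Z_n(s)\le Ce^{nP(s)}\qquad(n\ge1).
\end{equation}
In particular $\frac1n\log Z_n\to P$ uniformly on $[k,k+1]$. On this interval each
$\log Z_n$ is continuous, and is convex by \eqref{eq:svf} and H\"older's
inequality. The same is therefore true of $P$.

\subsection{The leading eigenvalue}

Fix $s\in[k,k+1]$ and put $T:=e^{-P(s)}\mathscr L_s$. By fact (b) it remains to
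show that $1$ is an algebraically simple eigenvalue of $T$ and that no eigenvalue
has larger modulus. From \eqref{eq:powers}, \eqref{eq:weights} and \eqref{eq:Z} we
obtain
\[\sup_\Omega|T^nf|\le C^2\sup_Q|f|,\qquad\inf_XT^n1\ge C^{-1}\qquad(n\ge1).\]
The first inequality gives $\sup_n\|T^n\|<\infty$. This excludes eigenvalues of
modulus greater than $1$. It also excludes a nontrivial Jordan block at $1$,
since $Tf=f$ and $Tg=g+f$ imply $T^ng=g+nf$. So we need only prove that
$\ker(T-I)$ is one-dimensional.

The averages $h_n:=\frac1n\sum_{p=1}^nT^p1$ are bounded in $\mathcal A^2(\Omega)$
and satisfy $\|Th_n-h_n\|\to0$. A subsequence converges weakly, and hence
pointwise, to a function $h\in\mathcal A^2(\Omega)$ with $Th=h$ and $h\ge C^{-1}$
on $X$. Thus $\ker(T-I)\neq\{0\}$.

Let $x_*\in X$ be the fixed point of $\phi_1$, to which every $\phi_1$-orbit
converges by Lemma \ref{le:fix}. We finish by showing that the functional
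$f\mapsto f(x_*)$ is injective on $\ker(T-I)$. Suppose that $Tf=f$ and
$f(x_*)=0$. The continuous function $g:=|f|/h$ on $X$ satisfies
\[g(x)\le\sum_{i=1}^Np_i(x)\,g(\phi_i(x)),\qquad
p_i(x):=\frac{\psi_{i,s}(x)\,h(\phi_i(x))}{e^{P(s)}h(x)},\]
where the $p_i(x)$ are positive and sum to $1$. All the points $\phi_i(x)$ lie in
the compact set $Q\cap\R^D\subset X$, so a point $y$ which maximises $g$ on that
set maximises it on $X$. At any maximum point $x$ the displayed inequality forces
$\phi_1(x)$ to be a maximum point too. Hence
\[\max_Xg=\lim_{n\to\infty}g(\phi_1^n(y))=g(x_*)=0.\]
So $f$ vanishes on $X$, and therefore on $\Omega$. This completes the proof of
Theorem \ref{th:tech}. \qed

\section{Proof of Theorem \ref{th:main}}\label{se:main}

Write $J:=[k,k+1]$, $r(s):=e^{-P(s)}$ and
$\Delta_n(s,x):=\sum_{j=0}^na_j(s)x^j$. The functions $\Delta_n$ and $\Delta$ are
real on $\R^2$. By Theorem \ref{th:tech}(i) we have $\Delta_n\to\Delta$ locally
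uniformly on $\C^2$, so all partial derivatives converge locally uniformly as
well. With $\gamma:=\gamma_0/2$, summing the tail of the series gives
\[\varepsilon_n:=\sup_{s\in J}|\Delta_n(s,r(s))|
=\sup_{s\in J}\Big|\sum_{j>n}a_j(s)r(s)^j\Big|=O(\exp(-\gamma n^\alpha)).\]

(i) Let $s\in J$. Since $\Delta(s,0)=1$, Theorem \ref{th:tech}(ii) shows that
$\Delta(s,x)>0$ for $0\le x<r(s)$ and that $\partial_x\Delta(s,r(s))<0$. As $r$ is
continuous and $J$ is compact, there are $c>0$ and $0<\delta<\min_Jr$ such that
for all $s\in J$
\[\Delta(s,x)>c\ \text{ if }0\le x\le r(s)-\delta,\qquad
\partial_x\Delta(s,x)<-c\ \text{ if }|x-r(s)|\le\delta.\]
These are strict inequalities on compact subsets of $\R^2$, so they hold also for
$\Delta_n$ when $n$ is large. If in addition $\varepsilon_n<c\delta$, then
$\Delta_n(s,r(s)+\delta)<0$ and $\Delta_n(s,\cdot)$ has exactly one zero in
$[0,r(s)+\delta]$. This zero is $r_n(s)$, and by the mean value theorem
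\[|r_n(s)-r(s)|\le\varepsilon_n/c<\delta.\]
Both $r_n$ and $r$ exceed $\min_Jr-\delta>0$, so we may pass to reciprocals and
obtain (i).

(ii) In the strip $\{s\in J,\ |x-r(s)|<\delta\}$ the graph of $r_n$ is the zero
set of $\Delta_n$, and $\partial_x\Delta_n<-c$. By the implicit function theorem
$r_n$ is smooth on $J$, endpoints included, with
\[r_n'=-\frac{\partial_s\Delta_n}{\partial_x\Delta_n},\qquad
r_n''=-\frac{\partial_s^2\Delta_n+2r_n'\,\partial_s\partial_x\Delta_n
+(r_n')^2\,\partial_x^2\Delta_n}{\partial_x\Delta_n},\]
the partial derivatives being evaluated at $(s,r_n(s))$. The same holds for $r$
and $\Delta$. It follows that $r_n\to r$ in $C^2(J)$, and hence that
$1/r_n\to e^P$ in $C^2(J)$.

The contraction hypothesis gives $C>0$ and $\theta\in(0,1)$ with
$\sigma_{k+1}(A_\iii)\le\|A_\iii\|\le C\theta^{|\iii|}$ for all $\iii$. For $s<s'$
in $J$ we thus have $Z_n(s')\le(C\theta^n)^{s'-s}Z_n(s)$, and so
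$P'\le\log\theta<0$ on $J$. Since $P$ is convex,
\[(e^P)'=P'e^P<0,\qquad(e^P)''=\big(P''+(P')^2\big)e^P>0\]
throughout $J$. By $C^2$ convergence $1/r_n$ is strictly decreasing and convex on
$J$ for all large $n$.

Let $s_*:=\dimaff(A_1,\ldots,A_N)\in(k,k+1)$. The series $\sum_nZ_n(s)$ converges
if $P(s)<0$ and diverges if $P(s)>0$, so $P(s_*)=0$ by continuity. Hence
$e^{P(k)}>1>e^{P(k+1)}$, and for large $n$ there is exactly one $s_n\in J$ with
$r_n(s_n)=1$. With $b:=\min_J|(e^P)'|>0$, the mean value theorem and (i) give
\[b\,|s_n-s_*|\le\big|e^{P(s_n)}-e^{P(s_*)}\big|
=\left|e^{P(s_n)}-\frac1{r_n(s_n)}\right|\le K\exp(-\gamma n^\alpha).\]
This proves (ii). \qed

\end{document}
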